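\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\hypersetup{hidelinks}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Lc}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title[Sharp stability for bounded-rank commutators]
{Sharp stability for matrix spaces with bounded-rank commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

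\begin{document}

\begin{abstract}
Let $1\leq k<n$, let $\F$ be a field with more than $k$ elements, and let
$\V\subseteq M_n(\F)$ be a linear space in which every commutator has rank at
most $k$. Over $\mathbb C$, Omladi\v{c}, Radjavi, and \v{S}ivic showed that
$\dim\V\leq d_{n,k}=\lfloor(n+k)^2/4\rfloor+1$, and Zhang classified the
spaces of dimension exactly $d_{n,k}$. We determine how far below the maximum
the block structure persists. Suppose that
\[
d_{n,k}-\dim\V<\min\bigl\{n-1,\ 2k-2+\lfloor(n-k)/2\rfloor\bigr\},
\]
where the second entry is omitted for $k=1$. Then $\V$ can be put in block
upper-triangular form with a commuting middle block of size at least $n-k$.
The only exceptions are the spaces of self-adjoint $3\times3$ matrices, for
$k=2$. The threshold is optimal for all $n\geq4$ and all $k$. In particular,
the dimension bound and the equality classification hold in every
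characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A commuting subspace of $M_m(\F)$ has dimension at most
$s_m=\lfloor m^2/4\rfloor+1$. This bound is due to Schur \cite{Schur} over
$\mathbb C$ and to Jacobson \cite{Jacobson} over an arbitrary field.
Omladi\v{c}, Radjavi, and \v{S}ivic \cite{ORS} asked what happens when
commutativity of a subspace $\V\subseteq M_n(\F)$ is weakened to
\begin{equation}\label{eq:rank}
\rank[S,T]\leq k\qquad(S,T\in\V).
\end{equation}

Fix $1\leq k<n$ and put
\[
m=n-k,\qquad
d_{n,k}=nk+s_m=\left\lfloor\frac{(n+k)^2}{4}\right\rfloor+1.
\]
For $p,q\geq0$ with $p+q<n$ and a commutative unital subalgebra
$\C\subseteq M_{n-p-q}(\F)$, define
\[
\A_{p,q}(\C)=
\left\{
\begin{pmatrix}A&*&*\\0&C&*\\0&0&B\end{pmatrix}:
A\in M_p(\F),\ C\in\C,\ B\in M_q(\F)
\right\}.
\]
Every linear combination of commutators in this algebra has rank at most
$p+q$, and
\begin{equation}\label{eq:dim-A}
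\dim\A_{p,q}(\C)=n(p+q)-pq+\dim\C\leq d_{n,p+q}-pq.
\end{equation}
We call $\V$ \emph{$k$-standard} if it is similar to a subspace of some
$\A_{p,q}(\C)$ with $p+q\leq k$. Equivalently, $\V$ has invariant subspaces
$E\subseteq H$ with $\dim H/E\geq m$ such that the operators induced on $H/E$
commute.

The following theorem summarizes what is known at the top dimension.

\begin{theorem}[Omladi\v{c}--Radjavi--\v{S}ivic; Zhang]\label{thm:known}
Let $\V\subseteq M_n(\mathbb C)$ satisfy \eqref{eq:rank}. Then
$\dim\V\leq d_{n,k}$. If equality holds, then $\V$ or $\V^{\tp}$ is similar to
$\A_{k,0}(\C)$ for some $\C$ of dimension $s_m$.
\end{theorem}

The inequality is proved in \cite{ORS}. The equality statement is conjectured
there, and proved for $k=1$, for $k=n-1$, and for algebras. Zhang settled the
case $(n,k)=(6,2)$ in \cite{Zhang62} and the full conjecture in \cite{Zhang},
using the Borel fixed-point theorem and a tangent-space computation in the
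Grassmannian of $d_{n,k}$-planes.

For spaces in which the matrices themselves have bounded rank, Atkinson and
Lloyd \cite{AL80} showed that Flanders' classification of the largest spaces
\cite{Flanders} extends to a range of dimensions below the maximum. We prove
such a theorem for commutators, with the best possible range. Define
\begin{equation}\label{eq:theta}
\theta_{n,k}=
\begin{cases}
d_{n,k}-(n-1),&k=1,\\
d_{n,k}-\min\bigl\{n-1,\ 2k-2+\lfloor m/2\rfloor\bigr\},&k\geq2.
\end{cases}
\end{equation}
For an invertible symmetric $B\in M_3(\F)$, let $\mathcal S_B$ be the space
of all $S$ such that $BS$ is symmetric. It has dimension $6=\theta_{3,2}+1$.
For $S,T\in\mathcal S_B$ the matrix $B[S,T]$ is alternating, so $\mathcal S_B$
satisfies \eqref{eq:rank} with $k=2$. It generates $M_3(\F)$, and hence is not
$2$-standard.

\begin{theorem}[Classification above the threshold]\label{thm:main}
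Let $1\leq k<n$, let $\F$ be a field with $|\F|>k$, and let
$\V\subseteq M_n(\F)$ be a linear subspace satisfying \eqref{eq:rank}. If
\[
\dim\V>\theta_{n,k},
\]
then either $\V$ is $k$-standard, or $(n,k)=(3,2)$ and $\V=\mathcal S_B$ for
some invertible symmetric $B$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $n\geq4$ and $1\leq k<n$. Over every field there is a space of dimension
$\theta_{n,k}$ that satisfies \eqref{eq:rank} and is not $k$-standard.
\end{theorem}

We always have $\theta_{n,k}\leq d_{n,k-1}$, so Theorem~\ref{thm:main} covers
every space that is too large to have commutators of rank at most $k-1$. For
$(n,k)=(6,2)$, for example, Theorem~\ref{thm:known} describes dimension $17$.
Theorem~\ref{thm:main} describes all dimensions from $14$ upward, and its
conclusion fails in dimension $13$. Near the top of the range we obtain the
following extension of Theorem~\ref{thm:known}.

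\begin{corollary}\label{cor:top}
Let $1\leq k<n$ and $|\F|>k$, and let $\V\subseteq M_n(\F)$ satisfy
\eqref{eq:rank}.
\begin{enumerate}
\item We have $\dim\V\leq d_{n,k}$. If equality holds, then $\V$ or
$\V^{\tp}$ is similar to $\A_{k,0}(\C)$ for some $\C$ of dimension $s_m$.
\item If $k\geq2$ and $\dim\V\geq d_{n,k}-k+2$, then $\V$ or $\V^{\tp}$ is
similar to a subspace of some $\A_{k,0}(\C)$.
\end{enumerate}
\end{corollary}

The hypothesis $|\F|>k$ serves only to pass to the algebraic closure and back.
We do not know whether it can be removed.

Our argument does not use Theorem~\ref{thm:known}, Borel-fixed points, or
deformations of $\V$. Instead, we evaluate $\V$ at general points of the
variety swept out by the kernels of its commutators. Several tools come from
earlier work. Lemma~\ref{lem:evaluation}(1) is a form of the Flanders--Atkinson
lemma, and the use of successive intersections in
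Proposition~\ref{prop:many} follows the theory of primitive spaces
\cite{AL81,Atkinson}. Lemma~\ref{lem:kernel} rests on the symmetry of
geometric rank, due to Kopparty, Moshkovitz, and Zuiddam \cite{KMZ}. The
descent to $\F$ uses the Wong sequence of \cite{FR,IKQS}. We include proofs of
the forms that we need.

Section~\ref{sec:prelim} introduces the kernel variety, and
Section~\ref{sec:estimates} proves two upper bounds for $\dim\V$.
Section~\ref{sec:compression} deduces that, apart from $\mathcal S_B$, all
commutators map one fixed subspace $H$ into another subspace $E$, with
$\dim E+\codim H=k$. Section~\ref{sec:invariance} shows that $E$ and $H$ are
invariant. The examples for Theorem~\ref{thm:sharp} are in
Section~\ref{sec:examples}, and Section~\ref{sec:proof} completes the proofs
of Theorem~\ref{thm:main} and Corollary~\ref{cor:top}.

\section{The kernel variety}\label{sec:prelim}

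In Sections~\ref{sec:prelim}--\ref{sec:invariance}, $\K$ is an algebraically
closed field, $U=\K^n$, and $\V\subseteq\End(U)$ is a linear subspace
containing $I$. We write $\Lc$ for the span of the commutators of elements of
$\V$. For a space $\W$ of linear maps, $\W_x$, $\W_{x,y}$, and $\W_A$ denote
the subspaces of maps vanishing at $x$, at $x$ and $y$, and on $A$,
respectively. A \emph{cone} is a nonzero closed subvariety of $U$ stable under
scalars. A statement holds at a \emph{general} point if it holds on a dense
open subset.

\subsection{Numerical identities}

Write $d_j=\lfloor(n+j)^2/4\rfloor+1$, so that
$d_j-d_{j-1}=\lfloor(n+j)/2\rfloor$. Put
\[
\alpha=d_{k-2}+k=n(k-1)+s_m+1,\qquad
\beta=d_{k-1}-k+2.
\]
Then $\theta=\theta_{n,k}$ equals $\alpha$ for $k=1$ and $\max\{\alpha,\beta\}$
for $k\geq2$. Moreover,
\begin{equation}\label{eq:between}
d_{k-2}<\theta_{n,k}\leq d_{k-1},
\end{equation}
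so $\theta_{n,k}$ increases with $k$. Maximizing a quadratic in $\tau$ gives,
for all integers $P,Q,\tau$,
\begin{equation}\label{eq:quadratic}
1+Qn+\tau(n+P-Q-\tau)\leq d_{P+Q}-PQ.
\end{equation}

\subsection{Evaluation at a general point}

\begin{lemma}\label{lem:evaluation}
Let $\W\subseteq\Hom(U,U')$ be a linear subspace, let $X\subseteq U$ be an
irreducible cone, and let $x$ be a smooth point of $X$ at which $\dim\W x$ is
maximal on $X$.
\begin{enumerate}
\item Every element of $\W_x$ maps the tangent space $T_xX$ into $\W x$.
\item Suppose that $U'=U$ and $I\in\W$. If $S\in\W_x$ satisfies
$SU\subseteq\W x$, and $Sy=x$ for some $y\in T_xX$, then $y\in\W x$.
\item If $\dim\W\geq2$ and $\dim\W y\leq1$ for all $y\in U$, then all elements
of $\W$ have image in one line.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $W_1,\dots,W_t\in\W$ such that the $W_ix$ form a basis of $\W x$. Given
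$y\in T_xX$, choose a formal arc
$x(\varepsilon)=x+\varepsilon y+\varepsilon^2z+\cdots$ in $X$. For every
$W(\varepsilon)\in\W[\varepsilon]$, maximality of $t$ gives
\[
W(\varepsilon)x(\varepsilon)\wedge W_1x(\varepsilon)\wedge\dots\wedge
W_tx(\varepsilon)=0.
\]
Hence the lowest nonzero coefficient of $W(\varepsilon)x(\varepsilon)$ lies in
$\W x$. Taking $W(\varepsilon)=S\in\W_x$ proves (1). In (2), we have
$(S-\varepsilon I)x(\varepsilon)=\varepsilon^2(Sz-y)+\cdots$. Thus
$Sz-y\in\W x$, and so $y\in\W x$.

For (3), take $x$ general in $U$ and $0\neq S\in\W_x$. By (1), the image of
$S$ is a line. Then $\W y=\im S$ whenever $Sy\neq0$, and hence
$\W y\subseteq\im S$ for all $y$.
\end{proof}

For $x\in U$ and $\varphi\in U^*$, define an alternating form on $\V$ by
\[
\omega_{x,\varphi}(S,T)=\varphi([S,T]x).
\]
For $S\in\V_x$ and $T\in\V$ we have $[S,T]x=S(Tx)$. It follows that
\begin{equation}\label{eq:into-Lx}
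\V_x(\V x)\subseteq\Lc x,
\end{equation}
and that $\V_x$ is totally isotropic for $\omega_{x,\varphi}$. If an
alternating form has rank at most $2r$, then a totally isotropic subspace has
dimension at most $r$ modulo the radical. Therefore
\begin{equation}\label{eq:rows}
\rank\omega_{x,\varphi}\leq2r
\quad\Longrightarrow\quad
\dim\{\varphi S|_{\V x}:S\in\V_x\}\leq r.
\end{equation}

\subsection{The kernels of the commutators}

\begin{lemma}\label{lem:kernel}
Assume that the largest rank of a commutator in $\V$ is $k$. Let $X$ be the
closure of the union of the kernels of the commutators of rank $k$. Then $X$
is an irreducible cone of codimension $q\leq k$, and any dense open set of
pairs $(S,T)$ with $\rank[S,T]=k$ yields the same closure. For general
$x\in X$ there is an $r\geq0$ such that
\[
\{\varphi\in U^*:\rank\omega_{x,\varphi}=2r\}
\]
is nonempty and has codimension at most $k-q-2r$.
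\end{lemma}

\begin{proof}
The triples $(S,T,x)$ with $\rank[S,T]=k$ and $[S,T]x=0$ form a vector bundle
of rank $m$ over a dense open subset of $\V\times\V$. Its total space is
irreducible and dominates $X$, which gives the first assertions. The fiber
over a general $x\in X$ has dimension $2\dim\V+m-(n-q)$. Hence
\[
Z_1=\{(S,T)\in\V\times\V:[S,T]x=0\}
\]
has codimension at most $k-q$. Consider also
\[
Z_2=\{(S,\varphi)\in\V\times U^*:\omega_{x,\varphi}(S,\cdot)=0\}.
\]
The fibers of $Z_1$ and $Z_2$ over $S$ are linear spaces of the same
codimension, namely the rank of $T\mapsto[S,T]x$. Stratifying $\V$ by this
rank gives $\codim Z_2=\codim Z_1$. The fiber of $Z_2$ over $\varphi$ has
codimension $\rank\omega_{x,\varphi}$. Stratifying $U^*$ by this rank proves
the last assertion.
\end{proof}

We call $X$ the \emph{kernel variety} of $\V$.

\section{Two dimension estimates}\label{sec:estimates}

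In this section, $X\subseteq U$ is an arbitrary irreducible cone.

\subsection{Evaluation at one point}

Let $q=\codim X$. Choose a nonzero smooth point $x\in X$ at which $\dim\V x$
is maximal on $X$, and fix $r\geq0$. Put
\[
\Phi=\{\varphi\in U^*:\rank\omega_{x,\varphi}\leq2r\},\qquad
E=\bigcap_{\varphi\in\Phi}\ker\varphi,\qquad
A=\V x,\qquad H=T_xX,
\]
and
\[
p=\dim E,\qquad e=\dim(A+E)/A,\qquad c=\dim(A+H)/H,\qquad u=\min\{r,c\}.
\]
Note that $e\leq p$ and $c\leq q$, and that $E=\Lc x$ when $r=0$.

\begin{proposition}\label{prop:one}
With $P=p-e+r$ and $Q=q-c+u$,
\[
\dim\V\leq d_{P+Q}-PQ+r(1-p+e)+e(c-u)-u.
\]
\end{proposition}

\begin{proof}
Put $t=\dim A$, $\tau=t-1$, and $p_1=p-e=\dim(E\cap A)$. Since $x\in A$,
\[
\dim\V=t+\dim(\V_x|_A)+\dim\V_A.
\]

We bound the second term one row at a time. Choose $t-p_1$ elements of $\Phi$
whose restrictions to $A$ are independent, and $p_1$ further functionals that
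complete these restrictions to a basis of $A^*$. These $t$ functionals and
$\Phi$ together span a subspace of $U^*$ of dimension $n-e$. We can therefore
extend the $t$ functionals to a basis of $U^*$ by $n-e-t$ elements of $\Phi$
and $e$ further functionals.

For $S\in\V_x$, each row $\varphi S|_A$ vanishes at $x$, so it ranges over a
space of dimension at most $\tau$. By \eqref{eq:rows}, this dimension is at
most $r$ when $\varphi\in\Phi$. Suppose that the first $t$ rows of $S|_A$
vanish. Since $SH\subseteq A$ by Lemma~\ref{lem:evaluation}(1), the map $S$
then vanishes on $A\cap H$, which has codimension $c$ in $A$. Thus each later
row contributes at most $c$, and at most $u$ if it comes from $\Phi$. Hence
\[
\dim(\V_x|_A)\leq(t-p_1)r+p_1\tau+(n-e-t)u+ec.
\]

Next let $R$ be a complement of $A+H$, so that $\dim R=q-c$. Every
$S\in\V_{A+R}$ satisfies $SU=SH\subseteq A$. For $y\in H\setminus A$,
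Lemma~\ref{lem:evaluation}(2) shows that $\V_{A+R}\,y$ is a subspace of $A$
not containing $x$. Since $\dim(A+H)/A=n-q+c-t$, we obtain
\[
\dim\V_A\leq(q-c)n+(n-q+c-t)\tau.
\]
The three terms add up to at most
\[
1+Qn+\tau(n+P-Q-\tau)+r(1-p_1)+e(c-u)-u,
\]
and \eqref{eq:quadratic} completes the proof.
\end{proof}

\begin{corollary}\label{cor:one}
Assume that $p+q+2r\leq k$ and $\dim\V>\theta$.
\begin{enumerate}
\item If $r\geq1$, then $r=1$, $p+q=k-2$, and $pq=0$.
\item If $r=0$ and $c\geq1$, then $c=1$ and $p+q=k$. Moreover, either $p=0$,
or $q=1$ and $p\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $j=r+e+(c-u)$. In both cases $1\leq j\leq k$, and
$P+Q=p+q+2r-j\leq k-j$. Proposition~\ref{prop:one} gives
\[
\dim\V\leq d_{P+Q}+r+e(c-u),
\]
and, by convexity in $r$,
\[
r+e(c-u)\leq r+\frac{(j-r)^2}{4}\leq\max\{j,j^2/4\}.
\]
If $j\geq2$, then $n\geq j+1$ gives
\[
\alpha-d_{k-j}\geq k+\frac{(j-2)n}{2}\geq\frac{j^2+j-2}{2}
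\geq\max\{j,j^2/4\},
\]
so $\dim\V\leq\alpha$. If $j=1$ and $p+q+2r<k$, then
$\dim\V\leq d_{k-2}+1\leq\alpha$. Hence $j=1$ and $p+q+2r=k$.

In case (1), this means that $r=1$, $e=0$, and $c=u$. Then
\[
\dim\V\leq d_{k-1}-(p+1)q+1-p=\beta+1-pq,
\]
so $pq=0$. In case (2), it means that $c=1$ and $e=0$, and then
$\dim\V\leq d_{k-1}-p(q-1)$. If $p\geq1$ and $q\geq2$, or if $p=q=1$, then
$k\geq2$ and $p(q-1)\geq k-2$. This would give $\dim\V\leq\beta$.
\end{proof}

\subsection{Evaluation at a basis}

Now let $H$ be the linear span of $X$, and let $h=\dim H$. For general
$x_1,\dots,x_h\in X$, put
\[
t=\dim\V x_1,\quad c=\dim(\V x_1+H)/H,\quad a=h+c+1-t,\quad
\delta_i=\dim(\Lc x_1\cap\dots\cap\Lc x_i).
\]
Thus $a-1=\dim H/(\V x_1\cap H)$, and $1\leq a\leq h$. Let $D$ be the
intersection of the spaces $\Lc x$ over all $x\in X$ with
$\dim\Lc x=\delta_1$.

\begin{proposition}\label{prop:many}
We have $\delta_i\leq\max\{\delta_1-i+1,\dim D\}$, and
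\begin{align}
\dim\V&\leq\dim(\V|_H)+c\delta_1+(n-h-c)n,\label{eq:outside}\\
\dim(\V|_H)&\leq at+\sum_{i=a}^{h-1}\delta_i.\label{eq:inside}
\end{align}
If $X=H$, then $at$ may be replaced by $1+a(t-1)$ in \eqref{eq:inside}.
\end{proposition}

\begin{proof}
If $\delta_{i+1}=\delta_i$, then $\Lc x_1\cap\dots\cap\Lc x_i$ lies in $\Lc x$
for general $x\in X$, and hence equals $D$. This proves the first assertion.
By \eqref{eq:into-Lx}, an element of $\V_H$ maps $\V x_1$ into $\Lc x_1$,
which gives \eqref{eq:outside}.

The points $x_1,\dots,x_h$ form a basis of $H$. Let $\V^i$ consist of the
elements of $\V$ vanishing at $x_1,\dots,x_i$. Then
\[
\dim(\V|_H)=\sum_{i=0}^{h-1}\dim\V^ix_{i+1},
\]
and each term is at most $t$. Let $i\geq a$ and $l\leq i$. Any $a-1$ general
points of $X$ span $H$ modulo $\V x_l\cap H$, so
$H\subseteq\V x_l+\langle x_1,\dots,x_i\rangle$. By \eqref{eq:into-Lx},
$\V^iH\subseteq\Lc x_l$. Thus the term with index $i\geq a$ is at most
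$\delta_i$, which proves \eqref{eq:inside}.

Finally, suppose that $X=H$ and $1\leq i<a$. Lemma~\ref{lem:evaluation}(1)
gives $\V^ix_{i+1}\subseteq\V x_1\cap\V x_{i+1}$. Since
$H\not\subseteq\V x_1$, the general point $x_{i+1}$ lies in $\V x_{i+1}$ but
not in $\V x_1$. Hence this term is at most $t-1$.
\end{proof}

\section{Compression pairs}\label{sec:compression}

In this section, assume that the largest rank of a commutator in $\V$ is $k$
and that $\dim\V>\theta$. For subspaces $E,H\subseteq U$, we then have
\begin{equation}\label{eq:minimal}
\Lc H\subseteq E\quad\Longrightarrow\quad\dim E+\codim H\geq k.
\end{equation}
We call $(E,H)$ a \emph{compression pair} if $\Lc H\subseteq E$ and
$\dim E+\codim H=k$.

\begin{proposition}\label{prop:compression}
Either $\V$ has a compression pair, or $(n,k)=(3,2)$ and $\V=\mathcal S_B$ for
some invertible symmetric $B$.
\end{proposition}

For $k=1$ over $\mathbb C$, this holds without a dimension hypothesis
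\cite[Lemma~3]{ORS}. Throughout the proof, $X$ is the kernel variety and
$q=\codim X$.

\subsection{The spaces \texorpdfstring{$\Lc x$}{Lx}}

\begin{lemma}\label{lem:r-zero}
For general $x\in X$, we have $\dim\Lc x\leq k-q$.
\end{lemma}

\begin{proof}
Suppose not. For general $x\in X$, the integer $r$ in Lemma~\ref{lem:kernel}
is then positive, and the corresponding set $\Phi$ spans a subspace of
codimension $p\leq k-q-2r$. By Corollary~\ref{cor:one}(1), $r=1$, $p+q=k-2$,
and $pq=0$. If $q=0$, then $\V$ has the following property:
\begin{itemize}
\item[$(*)$] for general $x\in U$, the set
$\Phi=\{\varphi:\rank\omega_{x,\varphi}\leq2\}$ spans a subspace of
codimension at most $k-2$.
\end{itemize}
If $q>0$, then $q=k-2$, and Lemma~\ref{lem:kernel} shows that
$\rank\omega_{x,\varphi}\leq2$ on all of $X\times U^*$. Transposition
exchanges the roles of $x$ and $\varphi$, so $\V^{\tp}$ has property $(*)$.
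We may thus assume $(*)$. If $k=2$, then $q=0$, and Lemma~\ref{lem:kernel}
even gives $\Phi=U^*$.

Take $x\in U$ general, and put $A=\V x$, $t=\dim A$, and $\tau=t-1$. We have
$\tau\geq1$, because $\V\neq\K I$.

\emph{Case 1: $t<n$.} Choose general $y_1,\dots,y_{n-t}$, which span $U$
modulo $A$. By Lemma~\ref{lem:evaluation}(1), $\V_xy_i\subseteq A\cap\V y_i$,
so $\dim\V_xy_i\leq\tau$. An element of $\V_x$ vanishing at all the $y_i$ is
determined by its restriction to $A$. Its image lies in $N=\V_xy_1$, by
Lemma~\ref{lem:evaluation}(1) applied to $\V_x$ at $y_1$. The space $N^*$ has
a basis in which all but at most $k-2$ members are restrictions of elements of
$\Phi$. By \eqref{eq:rows}, these elements of $\V_x$ therefore form a space of
dimension at most $\tau+(k-2)(\tau-1)$. Hence
\begin{align*}
\dim\V&\leq t+(n-t)\tau+\tau+(k-2)(\tau-1)\\
&=1+\tau(n+k-1-\tau)-(k-2)\leq\beta,
\end{align*}
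a contradiction.

\emph{Case 2: $t=n$.} Counting the rows of $\V_x$ in the same way gives
\[
\dim\V\leq2n+(k-2)(n-2)=\alpha-(k-3)-(s_m-m).
\]
Since $s_m\geq m$, we must have $k=2$, $\dim\V=2n$, and $\dim\V_x=n$. Now
$\Phi=U^*$, so $\dim\varphi\V_x\leq1$ for every $\varphi$.
Lemma~\ref{lem:evaluation}(3), applied to the transposes, gives
$\V_x=U\otimes\psi$ for a nonzero functional $\psi$ with $\psi(x)=0$. A second
general point $x'$, with $\psi(x')\neq0$, gives $\V_{x'}=U\otimes\psi'$ with
$\psi'$ independent of $\psi$. Thus $\V=U\otimes\langle\psi,\psi'\rangle$.
This contradicts $I\in\V$, since $n\geq3$.
\end{proof}

We now use the notation of Proposition~\ref{prop:many} for the kernel variety,
and put $p=k-q$. By Lemma~\ref{lem:r-zero}, $\delta_1\leq p$.

\begin{lemma}\label{lem:constant}
If $\dim D<\delta_1$, then $(n,k)=(3,2)$, $\dim\V=6$, $X=U$, $\delta_1=2$, and
$D=0$. Moreover, for general $x,y\in U$, the space $\V_{x,y}$ is spanned by
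one operator, whose image is the line $\Lc x\cap\Lc y$.
\end{lemma}

\begin{proof}
We have $p\geq1$, and $\delta_i\leq p-1$ for $i\geq2$. Put $q'=n-h-c\geq0$, so
that $t=n-q'+1-a$.

Suppose first that $X\neq H$. Then $q'\leq q-1-c$; in particular $q\geq1$ and
$k\geq2$. With $\sigma=a+p-1$, Proposition~\ref{prop:many} and
\eqref{eq:quadratic} give
\begin{align*}
\dim\V&\leq at+(h-a)(p-1)+1+cp+q'n\\
&=1+q'n+\sigma(n+p-q'-\sigma)-(p-1)+c\\
&\leq d_{p+q'}-pq'-(p-1)+c.
\end{align*}
If $p+q'\leq k-2$, this is at most $d_{k-2}+c\leq\alpha$. Otherwise $q'=q-1$
and $c=0$, and the bound is $d_{k-1}-pq+1$. This is at most $\beta$, since
$pq\geq k-1$. Both cases are impossible, so $X=H$.

Next suppose that $\dim D=\delta_1-1$. Let $\overline\Lc$ be the image of
$\Lc$ in $\Hom(H,U/D)$. The spaces $\overline\Lc x$ have dimension at most
one and do not lie in a common line. By Lemma~\ref{lem:evaluation}(3),
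$\overline\Lc$ is spanned by a single nonzero map $L$. A general commutator
induces a nonzero multiple of $L$, and its kernel is contained in $X=H$. That
kernel therefore lies in $\ker L$. By Lemma~\ref{lem:kernel},
$H\subseteq\ker L$, a contradiction.

Thus $\dim D\leq\delta_1-2$. In particular $p\geq2$, and $\delta_i\leq p-2$
for $i\geq3$. Put $w=3$ if $a=1$, and $w=1$ otherwise. With $\tau=t-1$ and
$q'=q-c$, Proposition~\ref{prop:many} gives
\begin{align*}
\dim\V&\leq1+a\tau+(h-a)(p-2)+w+cp+q'n\\
&=1+q'n+\tau(n+p-2-q'-\tau)+2c+w\\
&\leq d_{k-2-c}+2c+w\leq d_{k-2}+w.
\end{align*}
The last step uses $d_j-d_{j-1}\geq2$ for $j\geq1$ and $n\geq3$. Since
$\dim\V>d_{k-2}+k$, we get $k=2$ and $a=1$. Hence $p=\delta_1=2$, $q=0$,
$D=0$, and $t=n$. Now \eqref{eq:inside} reads $\dim\V\leq n+2+1$, whereas
$\alpha=n+s_{n-2}+1$. So $n=3$ and $\dim\V=6$. Equality in \eqref{eq:inside}
gives the assertion about $\V_{x,y}$.
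\end{proof}

\subsection{The exceptional case}

\begin{proof}[Proof of Proposition~\ref{prop:compression}]
If $\dim D=\delta_1$, then $\Lc x=D$ for general $x\in X$, so
$\Lc H\subseteq D$. Since $\dim D+\codim H\leq p+q=k$, the pair $(D,H)$ is a
compression pair by \eqref{eq:minimal}.

Otherwise, we are in the situation of Lemma~\ref{lem:constant}. Let
$W_1,W_2,W_3$ be a basis of the orthogonal complement of $\V$ for the trace
form. For a row vector $\xi$, let $M(\xi)$ be the matrix with rows $\xi W_i$.
For a column vector $z$, we have $z\xi\in\V$ if and only if $M(\xi)z=0$. If
$\xi\neq0$ annihilates general vectors $x,y$, then $M(\xi)$ therefore has
rank two and kernel $\Lc x\cap\Lc y$.

The adjugate of $M(\xi)$ has quadratic entries and generic rank one. By unique
factorization it equals $z(\xi)v(\xi)$, where the column $z$ and the row $v$
are homogeneous polynomials whose degrees add up to two. They satisfy
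$Mz=0$ and $vM=0$. A constant $v$ would give a linear relation among the
$W_i$, and a constant $z$ would lie in $D=0$. Hence $z(\xi)=C\xi^{\tp}$ for a
matrix $C$.

Fix a general $x$. Since $D=0$, the lines $\Lc x\cap\Lc y$ vary with $y$, so
they span the plane $\Lc x$. Thus $\im C$ contains $\Lc x$ for general $x$.
These planes are not all equal, so $C$ is invertible. The matrices
$\xi^{\tp}\xi$ span the six-dimensional space of symmetric matrices in every
characteristic, and $C\xi^{\tp}\xi\in\V$. Hence $\V$ consists of all $S$ such
that $C^{-1}S$ is symmetric. Since $I\in\V$, the matrix $B=C^{-1}$ is
symmetric.
\end{proof}

\section{Invariance of a compression pair}\label{sec:invariance}

\subsection{The common kernel}

The next lemma does not involve $k$, so we can apply it to a quotient.

\begin{lemma}\label{lem:common-kernel}
Let $H$ be the common kernel of $\Lc$, and suppose that $h=\dim H\geq1$. If
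$\dim(\V x+H)/H=1$ for general $x\in H$, then
\[
\dim\V\leq(n-h-1)n+s_h+1.
\]
\end{lemma}

\begin{proof}
Let $H'$ be the span of $\V H$. Take $x\in H$ general, and put $A=\V x$ and
$\tau=\dim A-1$. By \eqref{eq:into-Lx}, $\V_H$ vanishes on $H'$, so
\[
\dim\V\leq(n-\dim H')n+\dim(\V|_H).
\]
Proposition~\ref{prop:many}, with $X=H$, $c=1$, and $\delta_i=0$, gives
\[
\dim(\V|_H)\leq1+\tau(h+1-\tau)\leq s_{h+1}\leq s_h+n.
\]
This suffices if $\dim H'\geq h+2$. We may therefore assume that $H'=A+H$ has
dimension $h+1$, and we must prove that $\dim(\V|_H)\leq s_h+1$.

We claim that $\V_xH\subseteq H$. Suppose that $T\in\V_x$, $y\in H$, and
$z=Ty\notin H$. We have $TA=0$ by \eqref{eq:into-Lx}, and $TH\subseteq A$ by
Lemma~\ref{lem:evaluation}(1). Hence $T^2H'=0$. For $S\in\V$, using
$STy=TSy$, we get
\[
[T,S]z=TSTy-ST^2y=T^2Sy=0.
\]
Thus $TS$ and $ST$ agree on $H'=H+\K z$. For $S,S'\in\V$, it follows that
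\[
SS'z=STS'y=TSS'y,
\]
and therefore $[S,S']z=T[S,S']y=0$. This puts $z$ in $H$, a contradiction.

The space $A\cap H$ has dimension $\tau$ and is annihilated by $\V_x$. Choose
$h-\tau$ general vectors $y\in H$, which span $H$ modulo $A\cap H$. For each
of them, $\V_xy\subseteq A\cap\V y\cap H$. This is a proper subspace of the
$\tau$-dimensional space $\V y\cap H$, because $y\notin A$. Hence
\[
\dim(\V|_H)\leq\tau+1+(h-\tau)(\tau-1)=2+(\tau-1)(h+1-\tau)\leq s_h+1.
\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:invariance}
Assume that the largest rank of a commutator in $\V$ is $k$ and that
$\dim\V>\theta$. If $(E,H)$ is a compression pair, then $E$ and $H$ are
invariant under $\V$, and $E\subseteq H$.
\end{proposition}

\begin{proof}
Put $p=\dim E$ and $q=\codim H$. Suppose that $H$ is not invariant. Then
$q\geq1$, and $\V x\not\subseteq H$ for general $x\in H$. Apply
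Corollary~\ref{cor:one}(2) with $X=H$, noting that $\Lc x\subseteq E$. It
gives $\dim\Lc x=p$ and $\dim(\V x+H)/H=1$, and shows that either $p=0$, or
$q=1$ and $p\geq2$.

The pair $(H^\perp,E^\perp)$ is a compression pair for $\V^{\tp}$. If $E$ were
not invariant, the same argument would give $q=0$ or $p=1$. Neither holds, so
$E$ is invariant. Moreover, $E\subseteq H$. This is clear if $p=0$. If $q=1$
and $E\not\subseteq H$, then $\Lc U=\Lc(E+H)\subseteq E$, contrary to
\eqref{eq:minimal}.

Let $\overline\V$ be the space induced on $U/E$, which has dimension $m+q$. By
\eqref{eq:minimal}, the common kernel of its commutators is exactly the
$m$-dimensional space $H/E$. Lemma~\ref{lem:common-kernel} now gives
\[
\dim\V\leq pn+\dim\overline\V\leq pn+(q-1)(m+q)+s_m+1\leq\alpha,
\]
a contradiction. Hence $H$ is invariant, and by transposition so is $E$.
Finally, $\Lc H\subseteq E\cap H$, so \eqref{eq:minimal} forces
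$E\subseteq H$.
\end{proof}

\section{Optimality of the threshold}\label{sec:examples}

In this section, $\F$ is arbitrary, $U=\F^n$, and $n\geq4$. A map defined on a
summand of a given decomposition of $U$ is extended by zero on the other
summands. We continue to write $\Lc$ for the span of the commutators.

\subsection{A space of dimension \texorpdfstring{$\alpha$}{alpha}}

Choose $a\geq0$ and $b\geq1$ with $a+b=m$ and $ab=\lfloor m^2/4\rfloor$,
taking $a\geq2$ if $m\geq3$. Write
\[
U=N\oplus G\oplus\F z\oplus R,\qquad
\dim N=a,\quad\dim G=b,\quad\dim R=k-1,
\]
and put $H=N\oplus G$. Choose a basis adapted to this decomposition, and let
$g$ be a basis vector in $G$. Let $v$ be a basis vector in $R$ if $k\geq2$,
and let $v=g$ if $k=1$. Define $T$ by $Tg=z$, $Tz=v$, and $T=0$ on the other
basis vectors. The space
\[
\V=\F I\oplus\Hom(G,N)\oplus\Hom(R,U)\oplus\F T
\]
has dimension $ab+(k-1)n+2=\alpha$. A product of two elements taken from the
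last three summands vanishes on $H$, unless both factors lie in $\F T$. Hence
$\Lc H=0$, and \eqref{eq:rank} holds.

Let $k\geq2$. A proper invariant subspace lies in $H\oplus\F z$, because
$\Hom(R,U)\subseteq\V$. Applying $T$ shows that it lies in $H$, and applying
$T$ again shows that it is a proper subspace of $H$. Its dimension is thus
less than $m$. If $\V$ were $k$-standard, it would therefore commute on $U/E$
for some $E\subseteq H$. But $z\otimes v^*=[z\otimes v^*,v\otimes v^*]$ lies
in $\Lc$ and has image outside $H$.

Let $k=1$, so that $m\geq3$ and $a\geq2$. Then $\Lc=\Hom(\F z,N)$. Its images
do not lie in a line, and its common kernel $H$ is not invariant. Hence $\V$
is not $1$-standard.

\subsection{A space of dimension \texorpdfstring{$\beta$}{beta}}

Let $k\geq2$ and $m\geq3$. Write
\[
U=E\oplus N\oplus\F y\oplus G,\qquad
\dim E=k-2,\quad
\dim N=\left\lfloor\frac{m+1}{2}\right\rfloor,\quad
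\dim G=\left\lceil\frac{m+1}{2}\right\rceil.
\]
Put $\mathcal R=\Hom(\F y\oplus G,\ N\oplus\F y)$ and
\[
\V=\F I\oplus\Hom(U,E)\oplus\mathcal R.
\]
Then $\dim\V=1+(k-2)n+\lfloor(m+3)^2/4\rfloor=\beta$. A product of two
elements of $\mathcal R$ has rank at most one. Commutators therefore have rank
at most two on $U/E$, and \eqref{eq:rank} holds.

Taking commutators of matrix units shows that $\Lc$ contains
\[
\Hom(G,N\oplus\F y),\qquad\Hom(\F y,N),\qquad\Hom(N,E),
\]
and all trace-zero elements of $\End(E)$. Since $\dim N,\dim G\geq2$, the sum
of the first two spaces contains a map of rank three. If $\dim E=1$, add to it
a nonzero element of $\Hom(N,E)$. If $\dim E\geq2$, add a cyclic permutation
of a basis of $E$. In every case we obtain an element of $\Lc$ of rank $k+1$,
so $\V$ is not $k$-standard.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\theta_{n,k}=\alpha$, use the first space. Otherwise $k\geq2$ and
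$\beta-\alpha=\lceil m/2\rceil-k+1>0$. Then $m\geq3$, and the second space has
dimension $\theta_{n,k}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $\V$ by $\V+\F I$. This changes no commutator, and in the
exceptional case the original space already has dimension at least $6$.

Let $\K$ be an algebraic closure of $\F$. A homogeneous polynomial of degree
at most $|\F|$ that vanishes at every $\F$-point is zero. An $i\times i$ minor
of $[S,T]$ is homogeneous of degree $i$ in each of $S$ and $T$. Since
$|\F|\geq k+1$, the largest rank $\ell$ of a commutator is therefore the same
for $\V$ and for $\V\otimes\K$. If $\ell=0$, then $\V$ is commutative and
hence $k$-standard. Otherwise $\theta_{n,\ell}\leq\theta_{n,k}$ by
\eqref{eq:between}, so we may assume that $\ell=k$. Apply
Proposition~\ref{prop:compression} to $\V\otimes\K$.

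In the exceptional case, the symmetric matrices $B$ satisfying $BS=S^{\tp}B$
for all $S\in\V$ form a linear space defined over $\F$. The determinant is a
nonzero cubic form on this space, and $|\F|\geq3$. Hence the space contains an
invertible $B\in M_3(\F)$. Then $\V\subseteq\mathcal S_B$, and equality holds
by dimension.

Otherwise, let $(E',H')$ be a compression pair over $\K$. Choose a commutator
$L$ of rank $k$ in the original space $\V$. From $LH'\subseteq E'$ and
$\rank L=\dim E'+\codim H'$, we get $LH'=E'$ and $\ker L\subseteq H'$. Thus
$L^{-1}(E')=H'$. Define
\[
H_0=\ker L,\qquad H_{i+1}=L^{-1}(\Lc H_i).
\]
These subspaces increase, are defined over $\F$, and lie in $H'$. Let $H$ be
their limit, and put $E=\Lc H$. Then $E\subseteq E'\subseteq\im L$ and
$H=L^{-1}(E)$, so $\dim H=m+\dim E$. Hence $(E,H)$ is a compression pair
defined over $\F$.

By Proposition~\ref{prop:invariance}, $E\subseteq H$ and both subspaces are
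invariant. The operators induced on the $m$-dimensional space $H/E$ commute,
so $\V$ is $k$-standard.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Suppose that $\dim\V\geq d_{n,k}$, or that $k\geq2$ and
$\dim\V\geq d_{n,k}-k+2$. In both cases $\dim\V>d_{n,k-1}\geq\theta_{n,k}$,
and $\dim\V\geq7$ if $(n,k)=(3,2)$. By Theorem~\ref{thm:main}, $\V$ is similar
to a subspace of some $\A_{p,q}(\C)$ with $p+q\leq k$.

By \eqref{eq:dim-A}, $p+q=k$ and $\dim\V\leq d_{n,k}-pq$. If $p,q\geq1$, then
$pq\geq k-1\geq1$, which contradicts either hypothesis. Thus $pq=0$, and after
transposing if necessary we may take $(p,q)=(k,0)$. If $\dim\V\geq d_{n,k}$,
then \eqref{eq:dim-A} shows that the inclusion is an equality and that
$\dim\C=s_m$.
\end{proof}

\end{document}
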